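\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Hk}{H_{\kappa^+}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\res}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A short proof of the hierarchy theorem for Ramsey-like cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gitman located the weakly, strongly and super Ramsey cardinals among
the classical large cardinals. We give a short and self-contained
proof of all seven parts of her theorem, including those deferred to
other papers. The main step turns a single homogeneous set for a Ramsey
cardinal $\kappa$ into an elementary embedding $j:M\to M$ with critical
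point $\kappa$. The proof needs no good indiscernibles, iterated
ultrapowers, forcing or $0^\#$.
\end{abstract}
\maketitle

\section{Introduction}

An uncountable cardinal $\kappa$ is \emph{Ramsey} if
$\kappa\to(\kappa)^{<\omega}_2$. This partition property can be
expressed by elementary embeddings of models of size $\kappa$. By
varying the demands on the models, Gitman \cite{Git11} obtained the
Ramsey-like cardinals.

We write $\ZFC^-$ for set theory without Powerset, formulated with
Collection and the well-ordering principle. A \emph{weak
$\kappa$-model} is a transitive model of $\ZFC^-$ that has size $\kappa$
and has $\kappa$ as an element. It is a \emph{$\kappa$-model} if it is
closed under sequences of length less than $\kappa$. An elementary
embedding $j:M\to N$ between transitive set models of $\ZFC^-$ is
\emph{$\kappa$-powerset preserving} if its critical point is $\kappa$
and $\Pow(\kappa)^M=\Pow(\kappa)^N$. We call such a $j$ a
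\emph{witness for $A$} if $M$ is a weak $\kappa$-model and $A\in M$,
and we put
\[
U_j=\{X\in\Pow(\kappa)^M\mid \kappa\in j(X)\}.
\]

\begin{definition}[\cite{Git11}]\label{def:main}
A cardinal $\kappa$ is
\begin{itemize}
\item \emph{weakly Ramsey} if every $A\subseteq\kappa$ has a witness;
\item \emph{strongly Ramsey} if every $A\subseteq\kappa$ has a witness
whose domain is a $\kappa$-model;
\item \emph{super Ramsey} if every $A\subseteq\kappa$ has a witness
whose domain is a $\kappa$-model $M\prec\Hk$;
\item \emph{superlatively Ramsey} if $\kappa^{<\kappa}=\kappa$ is
infinite and every $\kappa$-model $M\prec\Hk$ is the domain of a
$\kappa$-powerset preserving embedding.\footnote{The first requirement
is tacit in \cite{Git11}. If it fails, there are no $\kappa$-models and
the second is vacuous.}
\end{itemize}
\end{definition}

These notions are modeled on the following result. It is implicit in
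work of Mitchell \cite{Mit79} and Dodd \cite{Dod82}, and explicit in
\cite[Theorem 1.3]{Git11} and \cite{SW11}.

\begin{theorem}\label{th:mitchell}
A cardinal $\kappa$ is Ramsey if and only if every $A\subseteq\kappa$
has a witness $j$ such that any countably many members of $U_j$ have a
common element.
\end{theorem}

Our aim is to prove Theorem \ref{th:mitchell} together with the
hierarchy theorem \cite[Theorem 1.7]{Git11}, whose parts (4) and (5)
are due to Gitman and Welch \cite{GW11}. The combinatorial notions in
its statement are recalled in Section \ref{sec:hierarchy}.

\begin{theorem}\label{th:main}
$\,$
\begin{enumerate}
\item Every measurable cardinal is super Ramsey and is a limit of super
Ramsey cardinals.
\item Every super Ramsey cardinal is strongly Ramsey and is a limit of
strongly Ramsey cardinals.
\item Every strongly Ramsey cardinal is Ramsey and is a limit of
completely Ramsey cardinals. The least strongly Ramsey cardinal is not
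completely Ramsey.
\item Every Ramsey cardinal is weakly Ramsey and is a limit of weakly
Ramsey cardinals.
\item Every weakly Ramsey cardinal is weakly Ramsey in $L$.
\item Every weakly Ramsey cardinal is weakly ineffable and is a limit of
completely ineffable cardinals.
\item No cardinal is superlatively Ramsey.
\end{enumerate}
\end{theorem}

Most of the work in the existing proof goes into (4) and (5). The
standard route from a Ramsey cardinal to an embedding
\cite{Dod82,Git11}, on which later papers such as \cite{NW19,CGH20}
rely, first produces \emph{good} indiscernibles. It then attaches a
model and an ultrafilter to each indiscernible and takes a direct
limit. In \cite{Git11} this takes twelve lemmas after the existence of
good indiscernibles has been quoted. The second half of (4) is deduced
from Kunen's iterability theorem and the hierarchy of $\alpha$-iterable
cardinals in \cite{GW11}. The proof of (5) in \cite{GW11} has two cases,
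according to whether $0^\#$ exists, and each uses a theorem about
$(\kappa^+)^L$.

We replace all of this by two arguments. Theorem \ref{th:shift} forms
one reduced power $M$ of $V_\kappa$ and lets a shift act on it. Since
the resulting embedding maps $M$ to itself, it preserves the powerset
automatically. The indiscernibles need not be good, because we choose
the length of the shift \emph{after} seeing which function represents
$\kappa$. One computation then gives both the critical point and the
intersection property. Lemma \ref{le:descent} says that a model of $\ZFC$
which contains the target of a suitable embedding has witnesses of its
own. Applied to $M$ it gives (4), and applied to $L$ it gives (5).

Both arguments have antecedents. Shifting indiscernibles to obtain a
self-embedding goes back to Ehrenfeucht and Mostowski \cite{EM56} and
Silver \cite{Sil70}. It is used to get powerset preservation in
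\cite{GW11} and \cite{NW19}, where the indiscernibles are remarkable
and the critical point is one of them. Lemma \ref{le:descent} isolates
the tree argument of \cite[Section 3]{GW11} in a form that needs neither
iterations nor the case distinction. For the last sentence of (3),
\cite{Git11} obtains a consistent example by forcing. We use instead
the familiar $\Pi^1_2$-reflection argument, which is applied to Ramsey
cardinals in \cite{Git11} and to locally measurable cardinals in
\cite{HL21}, and we write it out in full. The remaining parts follow
Gitman's reflection arguments, with the ultrapowers and product
ultrafilters removed.

Section \ref{sec:prelim} collects three elementary lemmas. Parts
(1)--(3), (6) and (7) are proved in Section \ref{sec:hierarchy}. The
self-embedding is constructed in Section \ref{sec:ramsey}, and parts
(4) and (5) follow in Section \ref{sec:inner}. Only textbook facts
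\cite{Jec03} are assumed.

\section{Powerset preserving embeddings}\label{sec:prelim}

The theory $\ZFC^-$ suffices for Mostowski collapses, the
L\"owenheim--Skolem theorem and condensation, and it holds in the $L$
and the $\Hk$ of any of its models. Elements of $\Hk$ are coded by
subsets of $\kappa$. Hence transitive models of $\ZFC^-$ with the same
subsets of $\kappa$ have the same $\Hk$, and in Definition
\ref{def:main} we may let $A$ range over $\Hk$.

Suppose $j:M\to N$ has critical point $\kappa$. As usual, $\kappa$ is
regular and uncountable in $M$, and $j(X)\cap\kappa=X$ for
$X\in\Pow(\kappa)^M$. The family $U_j$ is a proper filter on
$\Pow(\kappa)^M$ containing every club of $\kappa$ in $M$, so its members
are stationary in $M$. If $M$ is a $\kappa$-model, then $U_j$ is closed
under countable intersections.

\begin{lemma}\label{le:hull}
Let $j:M\to N$ be $\kappa$-powerset preserving, with $M\subseteq\Hk$.
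Let $\theta$ be large and regular, and let $X\prec H_\theta$ have size
$\kappa$, with $\kappa\cup\{\kappa,j,M,N\}\subseteq X$. Then $X\cap M$ is
the domain of a $\kappa$-powerset preserving embedding which, together
with its target, belongs to $\Hk$.
\end{lemma}

\begin{proof}
The set $X\cap\Hk$ is transitive, so the collapsing map $\pi$ of $X$
fixes it pointwise. Thus $\pi(\kappa)=\kappa$ and $\pi(M)=X\cap M$. By
elementarity and absoluteness, $\pi(j):\pi(M)\to\pi(N)$ is as required.
\end{proof}

If $M$ is a weak $\kappa$-model, then $X\cap M=M$, so witnesses can
always be taken in $\Hk$. Therefore whether $\kappa$ is weakly,
strongly or super Ramsey depends only on $\Hk$, and the first two
properties are first-order over $\Hk$.

\begin{lemma}\label{le:W}
Let $\kappa$ be inaccessible and let $j:M\to N$ be $\kappa$-powerset
preserving, with $V_\kappa\in M$. Then $W=j(V_\kappa)$ is a transitive
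model of $\ZFC$ with $\kappa\in W$, $V_\kappa\prec W$ and $\Hk^W=\Hk^M$.
\end{lemma}

\begin{proof}
By induction on rank, $j$ fixes $V_\kappa$ pointwise, so
$V_\kappa\prec W$. In $M$, the set $V_\kappa$ is transitive, includes
$\kappa$, and contains all subsets of its elements. The same is true in
$N$ of $W$ and $j(\kappa)$. Hence $\kappa\in W$ and
$\Pow(\kappa)^W=\Pow(\kappa)^N=\Pow(\kappa)^M$.
\end{proof}

Whenever $V_\kappa\prec W$ and $W\models\varphi(\kappa)$, we have
$V_\kappa\models\exists\beta>\alpha\ \varphi(\beta)$ for every
$\alpha<\kappa$. For inaccessible $\kappa$, the model $V_\kappa$ is
correct about all the large cardinal properties considered here. So, to
see that $\kappa$ is a limit of cardinals with one of these properties,
it is enough to check that $\kappa$ has the property in such a $W$. We
refer to this as \emph{reflection}.

The third lemma is Rowbottom's theorem for $U_j$.

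\begin{lemma}\label{le:hom}
If $j:M\to N$ is $\kappa$-powerset preserving and $n<\omega$, then every
$f:[\kappa]^n\to2$ in $M$ has a homogeneous set in $U_j$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Given
$f:[\kappa]^{n+1}\to2$ in $M$, define $g(a)=j(f)(a\cup\{\kappa\})$ for
$a\in[\kappa]^n$. Then $g$ is in $N$, and hence in $M$. Since $j(g)$
extends $g$, the set
\[
D=\{\beta<\kappa\mid f(a\cup\{\beta\})=g(a)\text{ for all }a\in[\beta]^n\}
\]
is in $U_j$. If $H\in U_j$ is homogeneous for $g$, then $H\cap D$ is
homogeneous for $f$.
\end{proof}

\section{The hierarchy}\label{sec:hierarchy}

We work upward from the weakly Ramsey cardinals. A regular uncountable
$\kappa$ is \emph{weakly ineffable} if, given sets
$A_\alpha\subseteq\alpha$ for $\alpha<\kappa$, we can find
$A\subseteq\kappa$ such that $A\cap\alpha=A_\alpha$ for unboundedly many
$\alpha<\kappa$. It is \emph{ineffable} if we can achieve this for
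stationarily many $\alpha$.

\begin{proposition}\label{pr:ineff}
A weakly Ramsey cardinal $\kappa$ is weakly ineffable and inaccessible.
\end{proposition}

\begin{proof}
A cofinal subset of $\kappa$ of smaller order type has no witness, so
$\kappa$ is regular. Being a critical point, it is above $\omega$. Given
$\vec A=\la A_\alpha\mid\alpha<\kappa\ra$ with $A_\alpha\subseteq\alpha$,
take a witness $j:M\to N$ for $\vec A$. Then $A=j(\vec A)(\kappa)$ is in
$M$, and $\{\alpha<\kappa\mid A\cap\alpha=A_\alpha\}$ is in $U_j$ and so
is unbounded. Finally, if $\lambda<\kappa\le2^\lambda$, then distinct sets
$A_\alpha\subseteq\lambda$ for $\lambda\le\alpha<\kappa$ would contradict
weak ineffability.
\end{proof}

\begin{proposition}\label{pr:back}
The condition in Theorem \ref{th:mitchell} implies that $\kappa$ is
Ramsey. In particular, strongly Ramsey cardinals are Ramsey.
\end{proposition}

\begin{proof}
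Given $f:[\kappa]^{<\omega}\to2$, take a witness $j$ for $f$ as in the
condition. By Lemma \ref{le:hom}, there are $H_n\in U_j$ homogeneous for
$f\res[\kappa]^n$. Every tail of $\kappa$ is in $U_j$ and so meets
$\bigcap_nH_n$. As $\kappa$ is regular, this homogeneous set has size
$\kappa$.
\end{proof}

Completely ineffable and completely Ramsey cardinals can be treated
together. Let $\kappa$ be regular and uncountable, and let the exponent
$e$ be either $2$ or ${<}\omega$. Let $R_0$ be the family of stationary
subsets of $\kappa$, take intersections at limit stages, and put
\[
R_{\xi+1}=\{X\subseteq\kappa\mid\text{every }f:[X]^e\to2
\text{ has a homogeneous }H\subseteq X\text{ in }R_\xi\}.
\]
Each $R_\xi$ is closed under supersets, so the sequence decreases. If
$\kappa\in R_\xi$ for all $\xi$, then $\kappa$ is \emph{completely
ineffable} in the case $e=2$, and \emph{completely Ramsey} in the case
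$e={<}\omega$.\footnote{For $e={<}\omega$, the $R_\xi$ are the complements
of Feng's ideals \cite{Fen90}, indexed as in \cite{Git11}. Complete
ineffability \cite{Kle78} is often defined by asking for a nonempty,
upward closed family $R$ of stationary sets such that every
$f:[X]^2\to2$ with $X\in R$ has a homogeneous set in $R$. This is
equivalent: any such $R$ is included in every $R_\xi$, and the eventual
value of $R_\xi$, if nonempty, is such a family.}

\begin{theorem}\label{th:complete}
A weakly Ramsey cardinal is a limit of completely ineffable cardinals,
and a strongly Ramsey cardinal is a limit of completely Ramsey
cardinals.
\end{theorem}

\begin{proof}
Take a witness $j:M\to N$ for $V_\kappa$, with $M$ a $\kappa$-model in
the second case, and let $W$ be as in Lemma \ref{le:W}. If $X\in U_j$
and $f:[X]^e\to2$ is in $W$, then $f\in M$, and $f$ has a homogeneous
set $H\subseteq X$ in $U_j$. For $e=2$ this follows from Lemma
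\ref{le:hom}. For $e={<}\omega$, intersect the countably many sets which
that lemma provides. Since $U_j\subseteq R_0^W$, induction gives
$U_j\subseteq R_\xi^W$ for all ordinals $\xi\in W$. As $\kappa\in U_j$,
reflection finishes the proof.
\end{proof}

We have now proved Theorem \ref{th:main}(6). The next result completes
(3).

\begin{theorem}\label{th:least}
The least strongly Ramsey cardinal $\kappa$ is neither ineffable nor
completely Ramsey.
\end{theorem}

\begin{proof}
For regular $\alpha<\kappa$, let $A_\alpha\subseteq\alpha$ be a
counterexample to $\alpha$ being strongly Ramsey. For singular
cardinals $\alpha<\kappa$, let $A_\alpha$ be cofinal in $\alpha$ and of
smaller order type. Otherwise let $A_\alpha=\emptyset$.

Either property would give a set $A\subseteq\kappa$ for which
$S=\{\alpha<\kappa\mid A\cap\alpha=A_\alpha\}$ is stationary. For
ineffability this is the definition. If $\kappa$ is completely Ramsey,
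color $\alpha<\beta<\gamma$ according to whether
$A_\beta\cap\alpha=A_\gamma\cap\alpha$, and take a stationary homogeneous
set $H$. Since $2^{|\alpha|}<\kappa$ for $\alpha<\kappa$, equality holds
on $H$. So we can let $A$ be the union of the $A_\beta$ for those
$\beta\in H$ which are limit points of $H$.

Take a witness $j:M\to N$ for $A$, with $M$ a $\kappa$-model and
$j,N\in\Hk$. Build a continuous chain $\la X_\alpha\mid\alpha<\kappa\ra$
of elementary submodels of $\Hk$ of size less than $\kappa$, with
$\kappa,A,j,M,N\in X_0$ and
$\Pow(X_\alpha)\cup\{\alpha\}\subseteq X_{\alpha+1}$. Club many $\alpha$
satisfy $X_\alpha\cap\kappa=\alpha=|X_\alpha|$. Fix one in $S$, and let
$\pi$ collapse $X_\alpha$. Then $\pi(j)$ is a witness for
$\pi(A)=A_\alpha$ with critical point $\alpha$. By the choice of
$A_\alpha$, the cardinal $\alpha$ cannot be singular. So any sequence of
fewer than $\alpha$ elements of $M\cap X_\alpha$ is a subset of some
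$X_\beta$ with $\beta<\alpha$, and thus belongs to $M\cap X_\alpha$. Hence
$\pi(M)$ is an $\alpha$-model, contrary to the choice of $A_\alpha$.
\end{proof}

Parts (2) and (7) rest on one observation. If $\kappa$ is inaccessible
and $M\prec\Hk$ is the domain of a $\kappa$-powerset preserving
embedding, then $V_\kappa\in M$ and Lemma \ref{le:W} gives $M=\Hk^W$.

\begin{theorem}\label{th:super}
A super Ramsey cardinal $\kappa$ is strongly Ramsey and is a limit of
strongly Ramsey cardinals.
\end{theorem}

\begin{proof}
By definition $\kappa$ is strongly Ramsey. This is a first-order fact
about $\Hk$, and for $W$ as above we have $\Hk^W\prec\Hk$. So $\kappa$ is
strongly Ramsey in $W$, and reflection applies.
\end{proof}

\begin{theorem}\label{th:none}
No cardinal is superlatively Ramsey.
\end{theorem}

\begin{proof}
Such a $\kappa$ would be super Ramsey, and so inaccessible. Let $M$ be
$\in$-minimal among the $\kappa$-models elementary in $\Hk$, and take $W$
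as above. In $W$, build a $\kappa$-model $m\prec\Hk^W=M$. Then $m\in M$.
All sequences of fewer than $\kappa$ elements of $m$ lie in
$M\subseteq W$, so $m$ really is a $\kappa$-model. This contradicts the
minimality of $M$.
\end{proof}

We end the section with part (1).

\begin{theorem}\label{th:meas}
A measurable cardinal $\kappa$ is super Ramsey and is a limit of super
Ramsey cardinals.
\end{theorem}

\begin{proof}
Let $j:V\to Q$ be the ultrapower by a measure on $\kappa$. Its
restriction $\Hk\to j(\Hk)$ is $\kappa$-powerset preserving. Given
$A\subseteq\kappa$, apply Lemma \ref{le:hull} to this restriction, with
$A\in X$ and $X^{<\kappa}\subseteq X$. The domain $X\cap\Hk$ is a
$\kappa$-model elementary in $\Hk$, so $\kappa$ is super Ramsey. Since
$\Hk^Q=\Hk$, it is also super Ramsey in $Q$. By the elementarity of $j$,
the super Ramsey cardinals are unbounded in $\kappa$.
\end{proof}

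\section{Ramsey cardinals and self-embeddings}\label{sec:ramsey}

Throughout this section $\kappa$ is Ramsey, and therefore inaccessible
\cite[Chapter 9]{Jec03}. We apply the partition property to a single
coloring, of the kind familiar from the construction of diagonal
indiscernibles (compare \cite{PH77,Fen90}).

\begin{lemma}\label{le:ind}
Let $\mathfrak A$ be a structure with universe $V_\kappa$ in a countable
language. There is an unbounded $I\subseteq\kappa$ such that, for each
$\alpha\in I$, any two increasing tuples of the same length from
$I\setminus(\alpha+1)$ have the same type over $V_\alpha$ in
$\mathfrak A$.
\end{lemma}

\begin{proof}
Write a subset of $\kappa$ of size $2n+1$ as $\alpha<a<b$, where $a$ and
$b$ are increasing $n$-tuples. Give it color $0$ if $a$ and $b$ have the
same type over $V_\alpha$, and color $1$ otherwise. Give sets of even
size color $0$. Let $I$ be homogeneous of size $\kappa$. Above
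$\alpha\in I$ there are $\kappa$ successive $n$-tuples from $I$, but there
are fewer than $\kappa$ types over $V_\alpha$. So the color on $I$ is
always $0$. Now compare any two given tuples with a third that lies
above both.
\end{proof}

\begin{theorem}\label{th:shift}
For every $A\subseteq\kappa$ there are a transitive model $M$ of $\ZFC$
of size $\kappa$, with $V_\kappa\prec M$ and $\kappa,A\in M$, and an
elementary embedding $j:M\to M$ with critical point $\kappa$, such that
any fewer than $\kappa$ members of $U_j$ have a common element.
\end{theorem}

\begin{proof}
Let $\mathfrak A=\la V_\kappa,\in,\lhd,A\ra$, where $\lhd$ well-orders
$V_\kappa$, and take $I$ from Lemma \ref{le:ind}. The letters $s,t$ range
over increasing $\omega$-sequences from $I$. A statement holds for
\emph{almost all} $s$ if it holds whenever $s_0$ is above some fixed
bound less than $\kappa$. As $\kappa$ is regular, any fewer than $\kappa$
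such statements hold simultaneously for almost all $s$.

\smallskip
\emph{The model.} Let $F$ be the set of functions
$s\mapsto\tau(s_0,\dots,s_{n-1})$, where $n<\omega$ and
$\tau:\kappa^n\to V_\kappa$ is definable in $\mathfrak A$ with parameters.
Then $|F|=\kappa$. Form the reduced power of $\la V_\kappa,\in\ra$ by
interpreting $=$ and $\in$ on $F$ as holding for almost all $s$. By
Lemma \ref{le:ind}, every formula $\varphi(f_1(s),\dots,f_r(s))$ is
either true for almost all $s$ or false for almost all $s$. Together
with the closure of $F$ under taking $\lhd$-least solutions, this gives
\L o\'s's theorem by the usual induction. The reduced power is
well-founded, since an infinite descending sequence could be evaluated
at a single $s$. Let $M$ be its transitive collapse and let $[f]\in M$
be the element represented by $f$. Thus
\[
M\models\varphi([f_1],\dots,[f_r])\iff
V_\kappa\models\varphi(f_1(s),\dots,f_r(s))\text{ for almost all }s.
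\]

Let $c_x$ be the constant function with value $x\in V_\kappa$, and
suppose that $[f]\in[c_x]$. Choose $\alpha\in I$ so that $V_\alpha$
contains $x$ and the parameters of $f$, and so that $f(s)\in x$ whenever
$s_0>\alpha$. The value $y$ of $f$ at one such $s$ lies in $V_\alpha$, so
by Lemma \ref{le:ind} it is the value at all of them. Thus $[f]=[c_y]$
for some $y\in x$. By $\in$-induction, $[c_x]=x$ for all $x\in V_\kappa$,
and hence $V_\kappa\prec M$. The ordinal $[s\mapsto s_0]$ is at least
$\kappa$, so $\kappa\in M$. Also
$A=[s\mapsto A\cap s_0]\cap\kappa\in M$.

\smallskip
\emph{The embedding.} Choose $d\in F$ with $[d]=\kappa$, and then choose
$k\ge1$ such that $d(s)$ depends only on $s_0,\dots,s_{k-1}$. Put
\[
\sigma(s)=\la s_k,s_{k+1},\dots\ra
\qquad\text{and}\qquad j([f])=[f\circ\sigma].
\]
Whatever holds of almost all $s$ holds of $\sigma(s)$ for almost all $s$.
So $j:M\to M$ is well defined and elementary, and it fixes $V_\kappa$
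pointwise. We claim that for each $X\in M$,
\begin{equation}\tag{$*$}\label{eq:star}
\text{for almost all }s,\qquad d(s)\in X\iff\kappa\in j(X).
\end{equation}
Let $X=[g]$. By \L o\'s's theorem there is $\alpha<\kappa$ such that,
whenever $s_0>\alpha$,
\[
d(s)\in g(\sigma(s))\iff\kappa\in j(X).
\]
Fix such an $s$ and let $\xi=d(s)$. We can replace the tail $\sigma(s)$
by any $t$ with $t_0>s_{k-1}$ without changing the value of $d$. So for
almost all $t$, we have $\xi\in g(t)$ if and only if $\kappa\in j(X)$. As
$[c_\xi]=\xi$, this says that $\xi\in X$ if and only if $\kappa\in j(X)$,
which proves \eqref{eq:star}.

Since $[d]$ is an ordinal, $d(s)\in\kappa$ for almost all $s$. Taking
$X=\kappa$ in \eqref{eq:star} gives $\kappa\in j(\kappa)$, so the critical
point is $\kappa$. Finally, by \eqref{eq:star}, any fewer than $\kappa$
members of $U_j$ all contain $d(s)$ once $s_0$ is large enough.
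\end{proof}

The embedding $j$ is a witness for $A$, because its domain and target
coincide. With Proposition \ref{pr:back}, this proves Theorem
\ref{th:mitchell}.

\section{Weakly Ramsey cardinals in smaller models}\label{sec:inner}

To finish, we must find witnesses inside a model that need not contain
the embedding we start from. Following \cite{GW11}, we do so by the
absoluteness of well-foundedness.

\begin{lemma}\label{le:descent}
Let $j:M\to N$ be $\kappa$-powerset preserving, with
$\Pow(\kappa)^N\in N$. Let $K$ be a transitive set or class model of
$\ZFC$ with $N\in K$. Then every $A\in\Pow(\kappa)^N$ has a witness in
the sense of $K$.
\end{lemma}

\begin{proof}
Call $(m,n,h)\in N$ an \emph{approximation} if the following hold in
$N$: $m$ is a weak $\kappa$-model with $A\in m$; $n\supseteq\kappa+1$ is
a set, not necessarily transitive; and $h:\la m,\in\ra\to\la n,\in\ra$ is
elementary, fixes every $\xi<\kappa$ and moves $\kappa$. Say that
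$(m',n',h')$ \emph{refines} $(m,n,h)$ if
\[
m\prec m',\qquad n\prec n',\qquad h\subseteq h',\qquad
\{x\cap\kappa\mid x\in n\}\subseteq m'.
\]
The set of approximations and the refinement relation are definable
over $N$, so they belong to $K$.

We first build an infinite sequence of successive refinements in $V$.
Let $H=\Hk^N=\Hk^M$. As $\Pow(\kappa)^N\in N$, Replacement gives $H\in N$.
Starting from $m_{-1}=n_{-1}=\emptyset$, use the L\"owenheim--Skolem
theorem in $N$ to choose, one at a time, sets of size $\kappa$ in $N$
such that
\begin{align*}
\kappa\cup\{\kappa,A\}\cup m_{i-1}\cup\{x\cap\kappa\mid x\in n_{i-1}\}
 &\subseteq m_i\prec H,\\
\kappa\cup\{\kappa\}\cup n_{i-1}\cup j[m_i]&\subseteq n_i\prec j(m_i).
\end{align*}
To see that $n_i$ can be chosen, note that $m_i$ is transitive. So $m_i$
and a surjection $p:\kappa\to m_i$ belong to $H\subseteq M$. By Kunen's
well-known observation,
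\[
j\res m_i=\{\la p(\xi),j(p)(\xi)\ra\mid\xi<\kappa\}\in N.
\]
Moreover, for $i>0$ we have $m_{i-1}\prec m_i$, and so
$n_{i-1}\prec j(m_{i-1})\prec j(m_i)$. Thus the set that $n_i$ has to
include is, in $N$, a subset of $j(m_i)$ of size $\kappa$. The triples
$(m_i,n_i,j\res m_i)$ are approximations, and each refines the one
before.

The refinement relation therefore has no rank function, and so $K$
contains an infinite sequence of successive refinements too. Work in
$K$, and let $h:m\to n$ be its union. By the elementary chain theorem,
$m$ is a weak $\kappa$-model and $h$ is elementary. The collapsing map
$\pi$ of $n$ fixes $\kappa+1$ pointwise, so $\pi\circ h:m\to\pi[n]$ has
critical point $\kappa$. If $x\in n$ and $\pi(x)\subseteq\kappa$, then
$\pi(x)=x\cap\kappa\in m$. Hence $\pi\circ h$ is a witness for $A$.
\end{proof}

\begin{theorem}\label{th:four}
A Ramsey cardinal $\kappa$ is weakly Ramsey and is a limit of weakly
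Ramsey cardinals.
\end{theorem}

\begin{proof}
Theorem \ref{th:shift} shows that $\kappa$ is weakly Ramsey. Take any
$j:M\to M$ as in that theorem, and let $H=\Hk^M$. Since
$\Pow(\alpha)\in H$ for all $\alpha<\kappa$, elementarity gives
$\Pow(\kappa)^M\in j(H)\in M$. So Lemma \ref{le:descent} applies to
$j\res H:H\to j(H)$ with $K=M$, and shows that $\kappa$ is weakly Ramsey
in $M$. As $V_\kappa\prec M$, reflection applies.
\end{proof}

\begin{theorem}\label{th:five}
A weakly Ramsey cardinal $\kappa$ is weakly Ramsey in $L$.
\end{theorem}

\begin{proof}
Let $A\subseteq\kappa$ be constructible, say $A\in L_\gamma$ with
$\gamma<\kappa^+$. Take a witness $j:M\to N$ for $\gamma$. It restricts to
an elementary embedding $L^M\to L^N$, where $A\in L^M$ and
$L^N=L_{\mathrm{Ord}\cap N}\in L$. By condensation in $N$, every
$x\subseteq\kappa$ in $L^N$ lies in $L_\delta$ for some $\delta$ of size
$\kappa$ in $N$. Such a $\delta$ belongs to $\Hk^N\subseteq M$, so
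$x\in L^M$. Thus the restriction is $\kappa$-powerset preserving. Also
$\delta<j(\kappa)$, because $j(\kappa)$ is a cardinal of $N$, and so
\[
\Pow(\kappa)\cap L^N=\Pow(\kappa)\cap L_{j(\kappa)}\in L^N.
\]
By Lemma \ref{le:descent} with $K=L$, the set $A$ has a witness in the
sense of $L$.
\end{proof}

Theorems \ref{th:four} and \ref{th:five} are parts (4) and (5), so the
proof of Theorem \ref{th:main} is complete.

\begin{thebibliography}{CGH20}

\bibitem[CGH20]{CGH20}
E.~Carmody, V.~Gitman and M.~Habi\v c.
A Mitchell-like order for Ramsey and Ramsey-like cardinals.
\emph{Fund. Math.}, 248:1--32, 2020. arXiv:1609.07645.

\bibitem[Dod82]{Dod82}
A.~J. Dodd.
\emph{The Core Model}.
London Math. Soc. Lecture Note Series 61. Cambridge University Press, 1982.

\bibitem[EM56]{EM56}
A.~Ehrenfeucht and A.~Mostowski.
Models of axiomatic theories admitting automorphisms.
\emph{Fund. Math.}, 43:50--68, 1956.

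\bibitem[Fen90]{Fen90}
Q.~Feng.
A hierarchy of Ramsey cardinals.
\emph{Ann. Pure Appl. Logic}, 49(3):257--277, 1990.

\bibitem[Git11]{Git11}
V.~Gitman.
Ramsey-like cardinals.
\emph{J. Symbolic Logic}, 76(2):519--540, 2011. arXiv:0801.4723.

\bibitem[GW11]{GW11}
V.~Gitman and P.~D. Welch.
Ramsey-like cardinals II.
\emph{J. Symbolic Logic}, 76(2):541--560, 2011. arXiv:1104.4448.

\bibitem[HL21]{HL21}
P.~Holy and P.~L\"ucke.
Small models, large cardinals, and induced ideals.
\emph{Ann. Pure Appl. Logic}, 172(2):102889, 2021. arXiv:2008.04019.

\bibitem[Jec03]{Jec03}
T.~Jech.
\emph{Set Theory}.
Third edition. Springer, 2003.

\bibitem[Kle78]{Kle78}
E.~M. Kleinberg.
A combinatorial characterization of normal $M$-ultrafilters.
\emph{Adv. in Math.}, 30(2):77--84, 1978.

\bibitem[Mit79]{Mit79}
W.~J. Mitchell.
Ramsey cardinals and constructibility.
\emph{J. Symbolic Logic}, 44(2):260--266, 1979.

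\bibitem[NW19]{NW19}
D.~S. Nielsen and P.~D. Welch.
Games and Ramsey-like cardinals.
\emph{J. Symbolic Logic}, 84(1):408--437, 2019. arXiv:1804.10383.

\bibitem[PH77]{PH77}
J.~Paris and L.~Harrington.
A mathematical incompleteness in Peano arithmetic.
In \emph{Handbook of Mathematical Logic}, pages 1133--1142. North-Holland, 1977.

\bibitem[Sil70]{Sil70}
J.~H. Silver.
A large cardinal in the constructible universe.
\emph{Fund. Math.}, 69:93--100, 1970.

\bibitem[SW11]{SW11}
I.~Sharpe and P.~D. Welch.
Greatly Erd\H{o}s cardinals with some generalizations to the Chang and
Ramsey properties.
\emph{Ann. Pure Appl. Logic}, 162(11):863--902, 2011.

\end{thebibliography}
\end{document}
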